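\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Var}{{\mathbf{Var}}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\p}{\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\kahler}{K\"ahler }
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\numberwithin{equation}{section}

\title[The two point function of heat kernel random metrics]
{An elementary derivation of the two point function of heat kernel random metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klevtsov and Zelditch computed the two point function of a random Bergman metric distributed according to the heat kernel of $SL(N,\C)/SU(N)$. We give a short proof of their formula. Unitary invariance expresses the two point function through the single random variable $P_{11}/P_{22}$, and the law of this variable does not depend on $N$. For $N=2$ the calculation is one explicit antiderivative and one integration by parts. The same calculation gives the off-diagonal decay, uniformly in time, and uniform convergence to the dilogarithm at large times.
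\end{abstract}

\maketitle

\section{Introduction}

Ferrari, Klevtsov and Zelditch \cite{FKZ1,FKZ2} proposed to study random \kahler metrics on a projective manifold $M$ through random matrices. A Bergman metric $\omega_P$ of degree $k$ is specified by a point $P$ of the space $\pcal_N=SL(N,\C)/SU(N)$ of positive Hermitian matrices of determinant one, where $N=N_k=\dim H^0(M,L^k)\geq2$. Thus any probability measure on $\pcal_N$ defines a random metric. In \cite{KZ}, Klevtsov and Zelditch took the heat kernel measure $\mu_N^t$, defined by
\begin{equation}\label{HEAT}
\int_{\pcal_N} f\,d\mu_N^t=(e^{t\Delta_N}f)(I),
\end{equation}
where $\Delta_N$ is the Laplacian of the metric $ds^2=\Tr(P^{-1}dP)^2$. We write $\E$ for the expectation with respect to $\mu^t_N$.

The fluctuations of $\omega_P$ are governed by the variance term
\begin{equation}\label{Idef}
I_{2,k}(t,\rho)=\E\big[\log (u^\dagger Pu)\,\log (v^\dagger Pv)\big],
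\qquad |u|=|v|=1,\quad |u^\dagger v|^2=\rho .
\end{equation}
By unitary invariance, the expectation depends on $u,v\in\C^N$ only through $\rho$. When $\rho=\rho(z_1,z_2)$ is the Berezin kernel of the background metric, it is a bi-potential for the variance of the metric (see \S\ref{ONEPOINT}):
\begin{equation}\label{VAR}
\Var(\omega_P)=\frac1{k^2}\,(i\ddbar)_{z_1}(i\ddbar)_{z_2}\,I_{2,k}\big(t,\rho(z_1,z_2)\big).
\end{equation}
The purpose of this article is to evaluate \eqref{Idef} by elementary means.

\subsection{Main results}

We prove the main result of \cite{KZ}, which is the following formula.

\begin{theo}[Klevtsov--Zelditch]\label{MAIN}
For all $N\geq 2$, $t>0$ and $0<\rho<1$,
\begin{multline}\label{KZ}
\p_\rho I_{2,k}(t,\rho)=\frac{2t}\rho
-\frac{e^{-t/2}}{\sqrt{2\pi t}}\frac{\sqrt{1-\rho}}{\rho}
\int_{-\infty}^\infty \frac{e^{-\lambda^2/2t}\cosh\lambda}{\sqrt{\coth^2\lambda-\rho}}\\
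\times\log\frac{\sqrt{\coth^2\lambda-\rho}+\sqrt{1-\rho}}{\sqrt{\coth^2\lambda-\rho}-\sqrt{1-\rho}}\;d\lambda .
\end{multline}
\end{theo}

One substitution removes the radicals. Define the odd increasing bijection $w:\R\to\R$ and the Gaussian $g_t$ by
\begin{equation}\label{wdef}
\sinh w(\lambda)=\sqrt{1-\rho}\,\sinh\lambda,
\qquad g_t(\lambda)=\frac{e^{-t/2}}{\sqrt{2\pi t}}\,e^{-\lambda^2/2t}.
\end{equation}
Then $\sqrt{\coth^2\lambda-\rho}=\cosh w/|\sinh\lambda|$ and $\sqrt{1-\rho}=|\sinh w|/|\sinh\lambda|$. The logarithm in \eqref{KZ} is therefore $2|w|$, and \eqref{KZ} reads
\begin{equation}\label{KZw}
\rho\,\p_\rho I_{2,k}(t,\rho)=2t-2\int_{-\infty}^\infty w\tanh w\,\cosh\lambda\;g_t(\lambda)\,d\lambda .
\end{equation}
We prove the theorem in this form. The limits of the formula considered in \cite{KZ} come out of the proof with uniform bounds.

\begin{cor}\label{LIMITS}
The function $J(t,\rho)=I_{2,k}(t,\rho)-I_{2,k}(t,0)$ does not depend on $k$. Moreover:
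\begin{enumerate}
\item[(i)] It is smooth in $\rho\in[0,1]$, and is given there by a convergent series $\sum_{n\geq1}a_n(t)\rho^n$ with $a_n(t)\ge0$.
\item[(ii)] $0\leq J(t,\rho)\leq\Li_2(\rho)$ for all $t>0$ and $\rho\in[0,1]$.
\item[(iii)] As $t\to\infty$, $\p_\rho J\to-\rho^{-1}\log(1-\rho)$ on $(0,1)$, and $J\to\Li_2$ uniformly on $[0,1]$.
\end{enumerate}
\end{cor}

Here $\Li_2(\rho)=\sum_{n\ge1}\rho^n/n^2$ is, up to a constant factor, the bi-potential found by Shiffman and Zelditch \cite{ShZ} for zeros of Gaussian holomorphic sections.

\subsection{Comparison with \cite{KZ,FKZ2}}

The derivation in \cite{KZ} is the only earlier one known to us. It represents each logarithm by a regularized Laplace integral and applies the Harish-Chandra--Itzykson--Zuber formula. The $N$ eigenvalues are then integrated out term by term in a formal double series. This series is resummed, and the remaining integrals are reduced by several changes of variables. Independence of $N$ emerges from cancellations along the way.

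None of these steps is needed here. We use two observations about $R=\frac12\log(P_{11}/P_{22})$. First, for any unitarily invariant measure, $\frac12\log(u^\dagger Pu/v^\dagger Pv)$ has the same law as $w(R)$ (Lemma \ref{SINH}). Second, for the heat kernel measure the law of $R$ is the same as when $N=2$ (Lemma \ref{CORNER}). The first accounts for the radicals in \eqref{KZ}, and the second for the absence of $N$. Beyond calculus and linear algebra, the proof uses only two classical facts about the heat equation, stated in \S\ref{HEATMEAS}.

Several ingredients have precedents. The idea of passing to the upper left $2\times2$ block of $P$ is from \cite{FKZ2}, and the eigenvalues of a combination of $uu^\dagger$ and $vv^\dagger$ are used in both \cite{FKZ2} and \cite{KZ}. The law of the block was left undetermined in \cite{KZ}; Lemma \ref{CORNER} determines it up to scale, which is all that is required. That lemma belongs to the standard theory of Brownian motion in Iwasawa coordinates (compare \cite{Bi}), and we claim no novelty for it. Finding the law of a ratio from the sign of an indefinite quadratic form is a familiar device in statistics. For real Wishart matrices, the counterpart of Lemma \ref{SINH} goes back to Bose \cite{Bo} and Finney \cite{Fi}.

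\section{Bergman metrics}

We fix notation, following \cite{FKZ2,KZ}. Let $(L,h_0)$ be a positive line bundle over a compact \kahler manifold $M$ of any dimension, with $\omega_0=-i\ddbar\log h_0$, and suppose that $L^k$ is very ample. Choose an $L^2$-orthonormal basis of $H^0(M,L^k)$. In a local frame it is a nowhere vanishing holomorphic column vector $s(z)\in\C^N$. The Bergman potential and the Bergman metric of $P\in\pcal_N$ are
\[
\phi_P(z)=\frac1k\log s(z)^\dagger Ps(z),\qquad \omega_P=i\ddbar\phi_P .
\]
In terms of the unit vector $u(z)=s(z)/|s(z)|$, the relative potential and the Berezin kernel are
\begin{equation}\label{REL}
\phi_P(z)-\phi_I(z)=\frac1k\log u(z)^\dagger Pu(z),
\qquad \rho(z_1,z_2)=|u(z_1)^\dagger u(z_2)|^2 .
\end{equation}

\section{Heat kernel}

\subsection{Heat kernel measure on $SL(N,\C)/SU(N)$}\label{HEATMEAS}

A matrix $A\in GL(N,\C)$ acts on $\pcal_N$ by the isometry $\tau_A(P)=|\det A|^{-2/N}A^\dagger PA$. Unitary matrices fix $I$, so $\mu_N^t$ is invariant under unitary conjugation. We use the following two facts.

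\smallskip
\noindent(a) On a complete Riemannian manifold with Ricci curvature bounded below, a bounded solution of the heat equation which is continuous up to $t=0$ is determined by its initial values \cite{D}. This applies to the homogeneous space $\pcal_N$.

\smallskip
\noindent(b) Under $\mu_N^t$, the logarithms $\lambda_j$ of the eigenvalues of $P$ have a density on $\{\sum\lambda_j=0\}$ proportional to
\[
e^{-\sum_j\lambda_j^2/4t}\prod_{i<j}(\lambda_j-\lambda_i)\sinh\frac{\lambda_j-\lambda_i}2 .
\]
This is Gangolli's formula \cite[Proposition 3.2]{G}, which is also the starting point of \cite{KZ}.

\smallskip
For general $N$ we need (b) only to know that $\|P\|$ and $\|P^{-1}\|$ have finite moments of all orders, so that \eqref{Idef} is finite. For $N=2$ it is the classical heat kernel of hyperbolic three-space: the eigenvalues are $e^{\pm\lambda}$, where $\lambda>0$ has the law
\begin{equation}\label{RADIAL}
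\frac2t\,\lambda\sinh\lambda\;g_t(\lambda)\,d\lambda .
\end{equation}
The normalization follows from $g_t'=-(\lambda/t)g_t$, which gives
\begin{equation}\label{NORM}
\int_\R\lambda\sinh\lambda\;g_t\,d\lambda=t\int_\R\cosh\lambda\;g_t\,d\lambda=t .
\end{equation}

\subsection{The upper left block}

Let $P^{(2)}$ denote the upper left $2\times2$ block of a matrix $P$, and define $\Pi:\pcal_N\to\pcal_2$ by $\Pi(P)=P^{(2)}/\sqrt{\det P^{(2)}}$.

\begin{lem}\label{CORNER}
The image of $\mu_N^t$ under $\Pi$ is $\mu_2^t$.
\end{lem}

\begin{proof}
It suffices to show that, for smooth $f$,
\begin{equation}\label{INTER}
\Delta_N(f\circ\Pi)=(\Delta_2f)\circ\Pi .
\end{equation}
Indeed, for $f\in C_c^\infty(\pcal_2)$ the function $(e^{t\Delta_2}f)\circ\Pi$ is then a bounded solution of the heat equation on $\pcal_N$. By (a) it equals $e^{t\Delta_N}(f\circ\Pi)$, and we evaluate at $I$.

Upper triangular matrices $A$ act transitively on $\pcal_N$, and they satisfy $\Pi\circ\tau_A=\tau_{A^{(2)}}\circ\Pi$. So we need only check \eqref{INTER} at $I$. Extend functions to all positive matrices by requiring invariance under positive scalars. The geodesics through $I$ are the curves $e^{\ep X}$ with $X$ Hermitian and traceless, hence
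\[
\Delta_N(f\circ\Pi)(I)=\sum_X\frac{d^2}{d\ep^2}\Big|_{\ep=0}f\big((e^{\ep X})^{(2)}\big).
\]
Here $X$ may run over any orthonormal basis of all Hermitian matrices, since the sum is the trace of a quadratic form and the scalar direction contributes zero. Take the standard basis, built from the matrix units $E_{ij}$. The elements in the upper left block contribute $\Delta_2f(I)$, and those in the complementary diagonal block contribute zero. The others are $X=(cE_{ij}+\bar cE_{ji})/\sqrt2$ with $i\leq2<j$ and $c\in\{1,\sqrt{-1}\}$. For these, $(e^{\ep X})^{(2)}=I+\frac14\ep^2E_{ii}+O(\ep^3)$. Together they contribute $(N-2)\,df_I(E_{11}+E_{22})$, which vanishes by scale invariance.
\end{proof}

Consequently the law of $R=\frac12\log(P_{11}/P_{22})$ may be computed with $N=2$. Write $P=U^\dagger\diag(e^\lambda,e^{-\lambda})U$, where $U\in U(2)$ is Haar distributed and independent of $\lambda$. By Archimedes' theorem, $x=2|U_{11}|^2-1$ is uniform on $[-1,1]$. The diagonal entries of $P$ are $\cosh\lambda\pm x\sinh\lambda$, so $\tanh R=x\tanh\lambda$. Thus, for every $N$ and every even continuous $f\ge0$,
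\begin{equation}\label{LAWR}
\E f(R)=\E\left[\coth\lambda\int_0^\lambda\frac{f(r)}{\cosh^2r}\,dr\right],
\end{equation}
where on the right $\lambda$ has the law \eqref{RADIAL}. Since $|R|\le\lambda$ when $N=2$, all moments of $\sinh R$ are finite.

\section{One and two point correlation functions of random metrics}

\subsection{One point function}\label{ONEPOINT}

As observed in \cite{FKZ2}, unitary invariance makes the law of $u^\dagger Pu$ the same for all unit vectors $u$. By \eqref{REL}, $\E\,\phi_P-\phi_I$ is a constant, and the covariance of $\phi_P(z_1)$ and $\phi_P(z_2)$ is $k^{-2}I_{2,k}(t,\rho(z_1,z_2))$ plus a constant. Each derivative of $\phi_P$ in $z$ is locally bounded by a multiple of a power of $\|P\|\|P^{-1}\|$, so we may differentiate under the expectation. This gives $\E\,\omega_P=\omega_I$, as well as formula \eqref{VAR} for $\Var(\omega_P)=\E(\omega_P\boxtimes\omega_P)-\omega_I\boxtimes\omega_I$.

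\subsection{The two point function}

Put $\kappa=\sqrt{1-\rho}$, so that $\sinh w(r)=\kappa\sinh r$.

\begin{lem}\label{SINH}
Let $P$ be a random positive Hermitian matrix whose law is invariant under unitary conjugation. Let $u,v$ be unit vectors with $|u^\dagger v|^2=\rho<1$. Then
\[
D=\frac12\log\frac{u^\dagger Pu}{v^\dagger Pv}
\quad\text{has the same law as}\quad w(R).
\]
\end{lem}

\begin{proof}
Fix $r\in\R$ and write $w=w(r)$. The inequality $D>w$ says that $\Tr PH>0$, where
\[
H=e^{-w}uu^\dagger-e^{w}vv^\dagger .
\]
On the span of $u$ and $v$, the operator $H$ has trace $-2\sinh w=-2\kappa\sinh r$. Its determinant there is minus the Gram determinant of $u,v$, that is, $-\kappa^2$. Hence $H$ is unitarily conjugate to $\kappa\diag(e^{-r},-e^{r},0,\dots,0)$. By invariance,
\[
\operatorname{Prob}\{D>w(r)\}=\operatorname{Prob}\{e^{-r}P_{11}>e^rP_{22}\}=\operatorname{Prob}\{R>r\}.
\]
Since $w$ is an increasing bijection of $\R$, the lemma follows.
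\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Each logarithm in \eqref{Idef} has second moment $I_{2,k}(t,1)$, and their difference is $2D$. Expanding $\E D^2$ and using Lemma \ref{SINH}, we get
\begin{equation}\label{POLAR}
I_{2,k}(t,\rho)=I_{2,k}(t,1)-2\,\E\,w(R)^2 .
\end{equation}
Now $\p_\rho(w^2)=-\kappa^{-2}w\tanh w$, and $\kappa^{-2}w\tanh w\leq\kappa^{-2}\sinh^2w=\sinh^2R$ is integrable. Therefore
\begin{equation}\label{DERIV}
\p_\rho I_{2,k}(t,\rho)=\frac2{\kappa^2}\,\E\big[w(R)\tanh w(R)\big].
\end{equation}

To evaluate this, consider the odd function
\[
\Phi(r)=r\cosh r-\kappa^{-1}w\cosh w,\qquad w=w(r).
\]
From $w'\cosh w=\kappa\cosh r$ and $\sinh r=\kappa^{-1}\sinh w$ we find
\begin{align}
\Phi'&=r\sinh r-w\tanh w\,\cosh r,\label{PHI1}\\
\Phi'\cosh r-\Phi\sinh r&=w\tanh w\,\big(\kappa^{-2}\cosh^2w-\cosh^2r\big)=\frac\rho{\kappa^2}\,w\tanh w.\label{PHI2}
\end{align}
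By \eqref{PHI2}, $\Phi/\cosh r$ is an antiderivative of $\rho\kappa^{-2}w\tanh w/\cosh^2r$. So \eqref{DERIV} and \eqref{LAWR} give
\begin{equation}\label{COTH}
\rho\,\p_\rho I_{2,k}(t,\rho)=2\,\E\,\frac{\Phi(\lambda)}{\sinh\lambda}
=2\,\E\big[\lambda\coth\lambda-w(\lambda)\coth w(\lambda)\big].
\end{equation}
Finally, insert the law \eqref{RADIAL} and integrate by parts, noting that $\Phi$ grows at most exponentially:
\[
\rho\,\p_\rho I_{2,k}(t,\rho)=2\int_\R\frac\lambda t\,\Phi(\lambda)\,g_t(\lambda)\,d\lambda=2\int_\R\Phi'(\lambda)\,g_t(\lambda)\,d\lambda .
\]
By \eqref{PHI1} and \eqref{NORM}, this is \eqref{KZw}.
\end{proof}

The theorem is proved. It remains to deduce Corollary \ref{LIMITS}. That $J$ does not depend on $k$ is clear from \eqref{POLAR} and \eqref{LAWR}.

\subsection{Regularity for fixed $t$}

Since $\int_0^1(\cosh^2w-y^2\sinh^2w)^{-1}dy=w/(\sinh w\cosh w)$, formula \eqref{DERIV} can be written as
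\[
\p_\rho J(t,\rho)=2\,\E\int_0^1\frac{\sinh^2R}{1+(1-\rho)(1-y^2)\sinh^2R}\,dy .
\]
The $n$-th derivative of the integrand in $\rho$ is at most $n!\sinh^{2n+2}R$ on $[0,1]$. Also $J$ is continuous on $[0,1]$ by \eqref{POLAR}, so it is smooth there. The integrand expands as a geometric series in $\rho$ with non-negative terms, which may be integrated term by term. This proves (i).

\subsection{The limit as $t\to\infty$}

The function $x\coth x$ has derivative between $0$ and $1$ on $(0,\infty)$, while $\log\sinh x$ has derivative at least $1$. Hence, for $\lambda>0$ and $w=w(\lambda)$,
\[
0\leq\lambda\coth\lambda-w\coth w\leq\lambda-w\leq\log\frac{\sinh\lambda}{\sinh w}=-\frac12\log(1-\rho).
\]
By \eqref{COTH}, $0\le\p_\rho J\le-\rho^{-1}\log(1-\rho)=\Li_2'(\rho)$, and (ii) follows.

As $\lambda\to\infty$, the quantity $\lambda\coth\lambda-w\coth w$ tends to the upper bound $-\frac12\log(1-\rho)$. As $t\to\infty$, the density \eqref{RADIAL} tends to zero uniformly on bounded intervals, so $\lambda\to\infty$ in probability. Bounded convergence in \eqref{COTH} gives $\p_\rho J\to\Li_2'$ on $(0,1)$. Dominated convergence then gives
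\[
\sup_{0\le\rho\le1}|J(t,\rho)-\Li_2(\rho)|\leq\int_0^1\big(\Li_2'(\rho)-\p_\rho J(t,\rho)\big)\,d\rho\longrightarrow0,
\]
which proves (iii).

\subsection{The limit as $k\to\infty$ and spatial scaling}

Since $J$ does not depend on $k$, only the asymptotics of the Berezin kernel enter. We take them from \cite{ShZ}; see also \cite[\S1]{ShZ2}. For fixed $z_1\neq z_2$ one has $\rho(z_1,z_2)=O(k^{-\infty})$. In holomorphic coordinates with $\omega_0=i\sum dz^a\wedge d\bar z^a$ at the point $z$, one has $\rho(z,z+\xi/\sqrt k)\to e^{-|\xi|^2}$.

By (ii), $0\le J\le\frac{\pi^2}6\rho$. So the bi-potential $J$ decays off the diagonal at least as fast as $\rho$, uniformly in $t$. By (iii), for any sequence $t_k\to\infty$,
\[
J\big(t_k,\rho(z,z+\xi/\sqrt k)\big)\longrightarrow\Li_2\big(e^{-|\xi|^2}\big).
\]
This includes the scaling $t_k=k^2N_k\,t$, which is chosen in \cite{KZ} to match the Mabuchi metric.

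\end{document}
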